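\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}

\title{Speed-robust scheduling of rocks:\\ the golden ratio and an approximation scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In speed-robust scheduling, $n$ jobs must be packed into $b$ bags before the speeds of $m$ uniformly related machines are known. Afterwards, each bag is processed whole on one machine. A packing is $\rho$-robust if, for all speeds, it can be scheduled within $\rho$ times the optimal makespan of the unpacked jobs. We study jobs of arbitrary sizes. For $b=m$, the published bounds on the optimal robustness factor $\rho^*$ are $e/(e-1)\approx 1.582$ and $2$.

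We give a polynomial-time algorithm that is optimal up to a factor of $1+\eps$, for all $m$ and $b$ and on every individual set of jobs. Second, we prove that $\rho^*$ is at least the golden ratio $\varphi\approx 1.618$. Thus arbitrary jobs are strictly harder than both infinitesimal and equal-size jobs. For instances with $n\le 4m/3-1$ we give a matching $\varphi$-robust algorithm. Finally, we show that $\rho^*$, a supremum over all numbers of machines, can be computed to any precision.
\end{abstract}

\section{Introduction}

Speed-robust scheduling, defined by Eberle \textit{et al.}~\cite{eberle}, asks how much is lost when jobs have to be grouped before the machines are known. The algorithm first sees the jobs and the number $m$ of machines, and it packs the jobs into $b$ bags. An adversary then chooses the machine speeds, and the bags are scheduled without being opened. The resulting makespan is compared with the best schedule of the individual jobs.

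A typical example is a user of a shared cluster who may submit only a limited number of batches and does not know how fast the allotted nodes will be. Equal batches are good for equal nodes. If one node is fast and the others are slow, it is better to have both large and small batches. One packing has to serve all such situations.

For infinitesimal jobs the best compromise is known, and for equal-size jobs it is known almost exactly. For arbitrary jobs, two basic questions have remained open: what is the best way to pack them, and are they any harder than infinitesimal jobs? We answer the first up to an arbitrarily small error, and the second in the affirmative.

\subsection{Formal definitions}

The input consists of integers $m,b\ge1$ and a set $J=\{1,\ldots,n\}$ of jobs with sizes $p_1\ge\cdots\ge p_n>0$. We write $p(A)=\sum_{j\in A}p_j$ and $P=p(J)$. In statements about running time, the sizes are rational. A \textit{$k$-partition} is a partition of $J$ into $k$ possibly empty sets. The first stage outputs a $b$-partition $\B$, called a \textit{packing}, whose sets are the \textit{bags}.

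In the second stage we receive a nonzero vector of speeds $s=(s_1,\ldots,s_m)\ge0$. Let $C(\B,s)$ be the least $C$ such that the bags can be assigned to the machines with load at most $Cs_i$ on each machine $i$. Let $C^*(s)$ be the same quantity for the individual jobs. The \textit{robustness} of $\B$ and the best robustness for the instance are
\[
R(\B)=\sup_s \frac{C(\B,s)}{C^*(s)}\,,\qquad R^*(J,m,b)=\min_{\B}R(\B)\,.
\]
An algorithm is $\rho$-\textit{robust} if its output always satisfies $R(\B)\le\rho$. The optimal robustness factor for $b=m$, with no restriction on running time, is
\[
\rho^*=\sup_{J,m}R^*(J,m,m)\,.
\]

Following \cite{eberle,minarik}, we call arbitrary jobs \textit{rocks}, equal-size jobs \textit{bricks}, and infinitesimal jobs \textit{sand}. An instance consists of \textit{$q$-pebbles} if $p_1\le qP/m$. Throughout, $\varphi=(1+\sqrt5)/2$, so that $1+1/\varphi=\varphi$.

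\subsection{Previous results}

The model originates with Stein and Zhong~\cite{stein}, who considered speeds in $\{0,1\}$. For rocks they proved a lower bound of $4/3$ and gave a $(5/3+\eps)$-robust algorithm. Eberle \textit{et al.}~\cite{eberle} allowed general speeds. For $b=m$ they determined the optimal factor for sand, which tends to $e/(e-1)$ from below, and they gave a $(2-1/m)$-robust algorithm for rocks.

The closest work is that of Mina\v{r}\'{\i}k and Sgall~\cite{minarik}. They solved the case of sand for all $b\ge m$. For $b=m$ they obtained the factor $1.6$ for bricks and $e/(e-1)+q$ for $q$-pebbles, and they named rocks as the main open case. To our knowledge, no lower bound above $e/(e-1)$ has been shown for any kind of jobs.

Balkanski \textit{et al.}~\cite{balkanski} studied the model with predicted speeds, and Buchem, Megow and Weber~\cite{completion} studied it for total completion time. Approximation schemes are known when the machines are identical and their number is drawn from a given distribution~\cite{buchem,epstein}. There the objective is an average over at most $m$ explicit scenarios, whereas ours is the worst ratio over all speed vectors. Algorithms that approach an unknown optimal ratio and compute its value were introduced for online scheduling by G\"unther \textit{et al.}~\cite{guenther}; see also~\cite{chen,megow}.

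\subsection{Our results}

\paragraph*{Lower bound.}
For $b=m$, we show that no algorithm has a robustness factor below $\varphi m/(m+\varphi)$ (Theorem~\ref{thm-lower}). Hence $\rho^*\ge\varphi$. The bound exceeds $1.6$ for $m\ge144$, so by~\cite{minarik} rocks are strictly harder than bricks, as well as sand. The proof uses two job sizes and two speed vectors.

\paragraph*{Few rocks.}
For $b=m$ and $n\le 4m/3-1$ jobs of arbitrary sizes, we give a $\varphi$-robust algorithm (Theorem~\ref{thm-few}). The lower bound applies to this class too, so its optimal factor is exactly $\varphi$.

\paragraph*{Arbitrary rocks.}
Our main algorithmic result is a polynomial-time approximation scheme for $R^*(J,m,b)$, with $m$ and $b$ part of the input (Theorem~\ref{thm-ptas}). On every job set it is within a factor of $1+\eps$ of every other algorithm, efficient or not. In particular, it is $(\rho^*+\eps)$-robust for $b=m$. The same method applies to speeds in $\{0,1\}$ and to stochastic speeds.

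\paragraph*{The optimal factor.}
We prove that $\rho^*$ can be computed to any precision (Theorem~\ref{thm-compute}). We do not determine its value, and we do not improve the explicit upper bound of $2$ for general instances.

\paragraph*{Structure of the paper.}
Section~\ref{sec-prelim} recasts robustness as a comparison of two partitions. The golden ratio bounds are in Section~\ref{sec-few}, the approximation scheme is in Section~\ref{sec-ptas}, and the computation of $\rho^*$ is in Section~\ref{sec-compute}.

\section{Preliminaries}
\label{sec-prelim}

The value $C(\B,s)$ depends only on the sizes of the bags. We therefore write $C(a,s)$ for any vector $a$ of item sizes, and we identify a partition with the vector of sizes of its sets. In particular, a partition may serve as a vector of speeds.

For nonzero vectors $a,a',s$ we have
\begin{equation}
\label{eq-triangle}
C(a,s)\le C(a,a')\cdot C(a',s)\,.
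\end{equation}
Indeed, assign the items of $a$ to machines with speeds $a'$, and then move everything on machine $i$ to the place where the item $a'_i$ is scheduled for the speeds $s$.

We call an $m$-partition a \textit{scenario}. The following restates the normalization of speeds used in~\cite{minarik}.

\begin{observation}
\label{obs-scenario}
For every packing $\B$, we have $R(\B)=\max_{\cS}C(\B,\cS)$, where $\cS$ ranges over all scenarios.
\end{observation}
\begin{proof}
For the speeds given by a scenario, the optimal makespan is $1$, so $R(\B)\ge C(\B,\cS)$. Conversely, let $\cS$ be an optimal schedule of the jobs for speeds $s$. By (\ref{eq-triangle}), $C(\B,s)\le C(\B,\cS)\,C^*(s)$.
\end{proof}

We use two classical theorems.
\begin{itemize}
\item For each fixed $\delta>0$, a schedule of makespan at most $(1+\delta)C(a,s)$ can be found in polynomial time (Hochbaum and Shmoys~\cite{hochbaum}).
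\item It is decidable whether a first-order sentence about the non-negative integers with addition is true (Presburger~\cite{presburger}).
\end{itemize}

\section{Few rocks}
\label{sec-few}

In this section $b=m$ and $n=m+k$. If $k\le0$, each job gets its own bag and the robustness is $1$. Otherwise some jobs have to share bags.

The golden ratio comes from the following alternative. Consider a job of size $q$ and a set of jobs of total size $x$. If $x\le\varphi q$, then the set fits on any machine that processes the job in the optimum, with makespan $\varphi$. If $x\ge\varphi q$, then $x+q\le\varphi x$, so the set and the job together fit on any machine of speed $x$. The algorithm uses whichever case applies. In the lower bound, the alternative holds with equality.

\subsection{Upper bound}

Algorithm \textsc{FewRocks} first lets very large jobs absorb one job each. It then applies the alternative to the remaining jobs beyond the first $m$, either singly or in consecutive pairs.

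\begin{algorithm}[ht]
\caption{\normalfont\scshape FewRocks}
\begin{algorithmic}
\State {\bf Input}: $m$; sizes $p_1\ge\cdots\ge p_{m+k}$, where $k\ge1$ and $3(k+1)\le m$
\State $r\gets$ the largest $r\in\{0,\ldots,k\}$ such that $p_i\ge\varphi p_{m+i}$ for all $i\le r$
\For{$i\gets1$ to $r$} create the bag $\{i,m+i\}$
\EndFor
\If{$r<k$}
  \State $h\gets\lfloor m/2\rfloor$; \ $q\gets p_{r+h}$
  \State call the jobs $r+1,\ldots,r+h$ \textit{high} and the jobs $r+h+1,\ldots,m$ \textit{low}
  \For{each job $j>m+r$ with $p_j\le q/\varphi$}
    \State create a \textit{light} bag from $j$ and an unused low job
  \EndFor
  \State let $m+r+1,\ldots,m+r+\ell$ be the other jobs $j>m+r$
  \For{$t\gets1$ to $\lceil\ell/2\rceil$}
    \State $G_t\gets$ the next two of these jobs, or the last one if only one is left
    \State $y_t\gets p_{m+r+2t-1}$ \Comment{The largest size in $G_t$}
    \If{$2y_t\ge\varphi q$}
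      \State create a bag $H_t$ from $G_t$ and one unused low job
    \Else
      \State create a \textit{light} bag $G_t$, and a bag $H_t$ from two unused low jobs
    \EndIf
  \EndFor
\EndIf
\State put each unused job in a bag of its own
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm-few}
There is a $\varphi$-robust algorithm for $b=m$ and $n\le4m/3-1$.
\end{theorem}
\begin{proof}
We may assume $k\ge1$ and run \textsc{FewRocks}. Fix a scenario. We adapt the coin accounting of~\cite{minarik} to unequal jobs: job $j$ leaves a coin of value $p_j$ on its machine in the scenario. A bag of size $a$ may be placed on a machine by spending coins of that machine with total value at least $a/\varphi$. If all bags are placed and no coin is spent twice, the makespan is at most $\varphi$.

For $i\le r$, the bag $\{i,m+i\}$ has size at most $(1+1/\varphi)p_i=\varphi p_i$, and we pay for it with coin $i$. If $r=k$, there are $m$ bags, and each remaining job pays with its own coin. So assume $r<k$. The maximality of $r$ gives
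\begin{equation}
\label{eq-stop}
q\le p_{r+1}<\varphi p_{m+r+1}\,,
\end{equation}
and in particular $\ell\ge1$. Let $g=\lceil\ell/2\rceil$, and let $u=k-r-\ell$ be the number of jobs $j>m+r$ with $p_j\le q/\varphi$. Then $u+3g\le\frac32(k+1)\le m/2$, so
\begin{equation}
\label{eq-count}
u+3g\le h\,.
\end{equation}

The algorithm needs at most $u+2g\le k-r+1\le m/3-r$ low jobs, and there are at least $m/2-r$ of them. Compared with giving every job its own bag, the three loops save $r$, $u$ and $\sum_t|G_t|=\ell$ bags. Hence there are exactly $m$ bags.

Low jobs have size at most $q$, so each light bag has size at most $\varphi q$. We also have $p(H_t)\le2\varphi y_t$. In the first branch this follows from $2y_t+q\le2y_t(1+1/\varphi)$, and in the second from $y_t>q/\varphi$. We place the remaining bags in four steps.
\begin{enumerate}
\item Place $H_1,\ldots,H_g$ in this order. The coins $r+1,\ldots,m+r+2t-1$ all have value at least $y_t$. When we come to $H_t$, at least $(m+2t-1)-2(t-1)=m+1$ of them are unspent. Two of these lie on the same machine, and they pay for $H_t$.
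\item There are at most $u+g$ light bags. By (\ref{eq-count}), at least $h-2g\ge u+g$ coins of high jobs are unspent. Each of them has value at least $q$ and pays for one light bag.
\item Each of the $h$ high jobs is alone in its bag. By (\ref{eq-stop}), any of the $m$ coins $r+1,\ldots,m+r$ pays for such a bag. At most $u+3g\le h$ of these coins are spent, so at least $m-h\ge h$ remain.
\item The remaining bags are single low jobs. Any of the $m+\ell$ coins $r+1,\ldots,m+r+\ell$ has value more than $q/\varphi$ and pays for one. Steps 1--4 use only coins from this range. Together they place $m-r$ bags and need $m-r+g\le m+\ell$ coins, so enough coins remain.\qedhere
\end{enumerate}
\end{proof}

\subsection{Lower bound}

The lower bound for sand offers the adversary $m$ speed vectors, each with one fast machine. We need just one vector of this kind, together with a balanced vector that forbids large bags.

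\begin{theorem}
\label{thm-lower}
Let $1\le k\le m$. Every packing of $m$ jobs of size $\varphi$ and $k$ jobs of size $1$ into $m$ bags has robustness at least $\varphi k/(k+\varphi)$.
\end{theorem}
\begin{proof}
Let $\rho$ be the robustness of a packing. We may assume $\rho<\varphi$. Consider two scenarios, each with one job of size $\varphi$ on every machine.

In the first, the unit jobs are on $k$ different machines. All speeds are at most $\varphi+1=\varphi^2$. Thus every bag has size less than $\varphi^3=2\varphi+1$.

In the second, all unit jobs are on one machine, which has speed $k+\varphi$. Call a bag \textit{heavy} if its size is at least $\varphi+1=\varphi^2$. A heavy bag cannot be placed on a machine of speed $\varphi$. Hence the total size $W$ of the heavy bags satisfies
\begin{equation}
\label{eq-heavy}
W\le\rho(k+\varphi)\,.
\end{equation}

Give weight $2$ to each job of size $\varphi$ and weight $1$ to each unit job. Since $\varphi<2$, a bag of weight $w$ has size at least $\lfloor w/2\rfloor\varphi+(w\bmod2)$. Consequently:
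\begin{itemize}
\item a bag of weight $3$ has size at least $\varphi+1$;
\item a bag of weight $4$ has size at least $2\varphi$;
\item a bag of weight at least $5$ would have size at least $2\varphi+1$, which the first scenario excludes.
\end{itemize}
So every bag of weight $w>2$ is heavy and has size at least $\varphi(w-2)$. The total weight is $2m+k$ and there are $m$ bags, so the values $w-2$ sum to $k$. It follows that $W\ge\varphi k$, and (\ref{eq-heavy}) gives the bound.
\end{proof}

Taking $k=m$ gives the bound $\varphi m/(m+\varphi)$ for each $m$. Taking $k=\lfloor m/3\rfloor-1$, letting $m$ grow, and using Theorem~\ref{thm-few} gives the following.

\begin{corollary}
\label{cor-golden}
We have $\rho^*\ge\varphi$. Over all instances with $b=m$ and $n\le4m/3-1$, the optimal robustness factor is exactly $\varphi$. \qed
\end{corollary}

\section{Arbitrary rocks}
\label{sec-ptas}

By Observation~\ref{obs-scenario},
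\[
R^*(J,m,b)=\min_{\B}\max_{\cS}C(\B,\cS)\,.
\]
Both players choose from exponentially many partitions. By (\ref{eq-triangle}), either player can replace a partition $\A$ by a partition $\A'$ at the cost of a factor $C(\A',\A)$. It thus suffices to find a short list of partitions that contains a good replacement for every $\A$. The construction has three ingredients.
\begin{itemize}
\item We cut the sets down to a bounded size, except for very large jobs, which are left alone.
\item We show that small additive errors in the sizes are harmless, even for very small sets.
\item We round the contents of the bounded sets and enumerate the outcomes.
\end{itemize}
The very large jobs may span any number of scales, and we do not round them. They form the same singletons in all partitions on the list.

In the rest of the paper, $0<\eps\le1/2$ and $1/\eps$ is an integer.

\subsection{Tame partitions}

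Fix $k\ge1$, and let $\tau>0$ be such that
\begin{equation}
\label{eq-tau}
\sum_{j>h}p_j\le(k-h)\tau\qquad\text{for some integer $h$ with }0\le h<k\,.
\end{equation}

\begin{definition}
Let $L=\tau/\eps$. A job is \textit{large} if its size is at least $L$. A partition is \textit{tame} if each of its sets either is a single large job, or contains no large job and has size less than $2L$.
\end{definition}

Cutting a set into pieces never increases the makespan, but it uses up bags. We recover the bags by merging very small pieces, and each large piece pays for one merge. Trading small bags for a finer division of large ones is also the idea of the rebalancing in~\cite{balkanski}.

\begin{lemma}
\label{lem-tame}
For every $k$-partition $\A$ there is a tame $k$-partition $\A'$ with $C(\A',\A)\le1+2\eps$.
\end{lemma}
\begin{proof}
Put each set of $\A$ on a machine whose speed equals its size, and cut it into pieces as follows. Each large job is a piece. The other jobs are added one at a time to a current piece, which is closed as soon as its size reaches $L$. Closed pieces have size less than $2L$. Call a piece \textit{big} if its size is at least $L$, and let $N$ be the number of big pieces. Each set leaves at most one other piece, so there are at most $k+N$ pieces.

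While there are more than $k$ pieces, merge the two smallest ones. At such a moment, at least $k-h+1\ge2$ pieces contain none of the jobs $1,\ldots,h$. By (\ref{eq-tau}), their average size is less than $\tau$. Thus the merged piece has size less than $2\tau\le L$. In particular, big pieces are never merged, and the final pieces, padded with empty sets, form a tame $k$-partition.

There are at most $N$ merges. Charge each of them to a different big piece, and move the merged piece to the machine of that big piece. A machine of speed $s$ holds at most $s/L$ big pieces. Its load therefore grows by at most $2\tau s/L=2\eps s$.
\end{proof}

\subsection{Rounding}

An additive error in the size of a tiny set may be huge relative to that size. The next lemma deals with this by moving such sets to fast machines.

\begin{lemma}
\label{lem-perturb}
Let $\tau>0$, and let $a,a'$ be non-negative vectors of length $k$ with $\sum_i a_i\ge k\tau$ and $a'_i\le(1+\eps)a_i+2\eps^2\tau$ for all $i$. Then $C(a',a)\le1+9\eps$.
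\end{lemma}
\begin{proof}
If $a_i\ge\eps\tau$, then $a'_i\le(1+3\eps)a_i$, and we put item $i$ on machine $i$. Each of the at most $k$ remaining items has size at most $(1+3\eps)\eps\tau\le3\eps\tau$. We let machine $i$ take up to $\lfloor2a_i/\tau\rfloor$ of them. This is enough, as $\sum_i\lfloor2a_i/\tau\rfloor\ge2k-k$. The additional load of machine $i$ is at most $6\eps a_i$.
\end{proof}

The enumeration below follows the usual rounding technique for makespan minimization~\cite{hochbaum}, which was applied to bags in~\cite{buchem,epstein}. The point here is that a single replacement works for all speeds at once.

\begin{theorem}
\label{thm-list}
For every fixed $\delta>0$ there is a polynomial-time algorithm that, given $J$ and $k\le n$, outputs a list $\cL_k$ of $k$-partitions with the following property. For every $k$-partition $\A$, some $\A'\in\cL_k$ satisfies $C(\A',\A)\le1+\delta$.
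\end{theorem}
\begin{proof}
Choose $\eps\le\delta/20$ and let
\[
\tau=\min_{0\le h<k}\ \frac1{k-h}\sum_{j>h}p_j\,.
\]
Then $\tau>0$, condition (\ref{eq-tau}) holds, and $P\ge k\tau$.

Let $\gamma=\eps^2\tau$, and call the jobs smaller than $\gamma$ \textit{dust}. Divide the jobs with sizes in $[\gamma,L)$ into classes according to the intervals $[\gamma(1+\eps)^i,\gamma(1+\eps)^{i+1})$. Since $L/\gamma=\eps^{-3}$, the number of classes is bounded in terms of $\eps$.

Consider a set that has no large job and has size less than $2L$. Its \textit{type} records its number of jobs from each class and its \textit{allowance} $d=\lceil x/\gamma\rceil$, where $x$ is the total size of its dust. All these numbers are at most $2\eps^{-3}$, so the number $D$ of types is bounded in terms of $\eps$. The \textit{signature} of a tame partition is the number of its sets of each type. There are at most $(k+1)^D$ candidate signatures.

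For each candidate we check three necessary conditions. The number of sets plus the number of large jobs must be $k$. The number of jobs in each class must be correct. The sum of the allowances, multiplied by $\gamma$, must be at least the total size of the dust. If the conditions hold, we add the following partition to $\cL_k$.
\begin{itemize}
\item Each large job forms a set of its own.
\item Each other set receives the prescribed number of jobs from each class, chosen arbitrarily.
\item Going through these sets one by one, we add dust to a set of allowance $d$ as long as its dust has size less than $d\gamma$ and some dust is left.
\end{itemize}
By the third condition, all dust is used. A set of allowance $d$ receives less than $(d+1)\gamma$ of it.

Now let $\A$ be any $k$-partition, and let $\A''$ be the tame partition from Lemma~\ref{lem-tame}. Its signature passes the checks. Let $\A'\in\cL_k$ be the partition built from this signature. Match the singletons of large jobs in $\A'$ and $\A''$, and match the other sets by their prescribed types. The sizes of matched sets satisfy $a'_i\le(1+\eps)a''_i+2\gamma$. By Lemma~\ref{lem-perturb} and (\ref{eq-triangle}),
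\[
C(\A',\A)\le(1+9\eps)(1+2\eps)\le1+20\eps\le1+\delta\,.\qedhere
\]
\end{proof}

\subsection{First stage algorithm \textsc{Rocks}}

A partition has at most $n$ nonempty sets, so we may assume $m,b\le n$. Algorithm \textsc{Rocks} plays the game with both players restricted to their lists.

\begin{algorithm}[ht]
\caption{\normalfont\scshape Rocks}
\begin{algorithmic}
\State {\bf Input}: jobs $J$; number of machines $m$; number of bags $b$; precision $\delta$
\State compute the lists $\cL_b$ and $\cL_m$ of Theorem~\ref{thm-list}
\For{each $\B\in\cL_b$}
  \For{each $\cS\in\cL_m$}
    \State compute $\widetilde C(\B,\cS)$ between $C(\B,\cS)$ and $(1+\delta)C(\B,\cS)$ \Comment{Using \cite{hochbaum}}
  \EndFor
  \State $\widetilde R(\B)\gets\max_{\cS\in\cL_m}\widetilde C(\B,\cS)$
\EndFor
\State \Return a packing $\B\in\cL_b$ with the smallest $\widetilde R(\B)$
\end{algorithmic}
\end{algorithm}

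\begin{theorem}
\label{thm-ptas}
For every fixed $\delta>0$, Algorithm \textsc{Rocks} runs in polynomial time and returns a packing $\B$ with $R(\B)\le(1+\delta)^3R^*(J,m,b)$.
\end{theorem}
\begin{proof}
Both lists have polynomial length, which gives the running time.

Let $\B\in\cL_b$. For any scenario $\cS$, Theorem~\ref{thm-list} gives $\cS'\in\cL_m$ with $C(\cS',\cS)\le1+\delta$. By (\ref{eq-triangle}), $C(\B,\cS)\le(1+\delta)C(\B,\cS')$. Together with Observation~\ref{obs-scenario}, this shows
\begin{equation}
\label{eq-estimate}
R(\B)\le(1+\delta)\widetilde R(\B)\qquad\text{and}\qquad\widetilde R(\B)\le(1+\delta)R(\B)\,.
\end{equation}

Let $\B^*$ be a most robust packing, and choose $\B'\in\cL_b$ with $C(\B',\B^*)\le1+\delta$. By (\ref{eq-triangle}), $R(\B')\le(1+\delta)R(\B^*)$. For the returned packing $\B$, inequalities (\ref{eq-estimate}) give
\[
R(\B)\le(1+\delta)\widetilde R(\B)\le(1+\delta)\widetilde R(\B')\le(1+\delta)^2R(\B')\le(1+\delta)^3R(\B^*)\,.\qedhere
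\]
\end{proof}

The second stage can be solved by~\cite{hochbaum} at the cost of another factor of $1+\delta$, so both stages run in polynomial time. Since the list $\cL_b$ does not depend on the speeds, it also serves other objectives.

\begin{corollary}
\label{cor-other}
Given speed vectors $s^1,\ldots,s^N$ and weights $w_1,\ldots,w_N\ge0$, there are polynomial-time approximation schemes for minimizing $\max_t w_tC(\B,s^t)$ and $\sum_t w_tC(\B,s^t)$ over all packings $\B$.
\end{corollary}
\begin{proof}
For an optimal packing $\B^*$, Theorem~\ref{thm-list} and (\ref{eq-triangle}) give $\B'\in\cL_b$ with $C(\B',s)\le(1+\delta)C(\B^*,s)$ for all $s$. Evaluate all members of $\cL_b$ by~\cite{hochbaum} and return the best one.
\end{proof}

If $s^t$ consists of $t$ ones and $m-t$ zeros, and $w_t$ approximates $1/C^*(s^t)$, the first objective is the robustness in the model of Stein and Zhong~\cite{stein}. The second objective extends the makespan scheme of~\cite{buchem} from identical to related machines.

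\section{The optimal robustness factor}
\label{sec-compute}

In this section $b=m$, and we write $R^*(J,m)$ for $R^*(J,m,m)$. Trying more and more instances gives lower bounds that converge to $\rho^*$, but it never proves an upper bound. To obtain upper bounds, we reduce to instances with finitely many job sizes. The number of machines and the job multiplicities stay unbounded, but they enter only through linear constraints.

\subsection{From rocks to pebbles}

Large jobs can be removed with no loss at all.

\begin{lemma}
\label{lem-pebbles}
The supremum $\rho_3$ of $R^*(J,m)$ over all instances of $3$-pebbles equals $\rho^*$.
\end{lemma}
\begin{proof}
The instances of Theorem~\ref{thm-lower} consist of $3$-pebbles, so $\rho_3\ge\varphi>3/2$. We prove $R^*(J,m)\le\rho_3$ for all instances by induction on $m$. We may assume $n\ge2$ and $p_1>3P/m$, which implies $m\ge4$. Give job $1$ its own bag. By induction, pack the other jobs into $m-1$ bags with robustness at most $\rho_3$ for $m-1$ machines.

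Consider a scenario $S_1,\ldots,S_m$ with $1\in S_1$, and let $S_m$ be the smallest of the other sets. Then $p(S_m)\le(P-p_1)/(m-1)<p_1/3$. Replace job $1$ in $S_1$ by the jobs of $S_m$, and drop machine $m$. This is a scenario for the smaller instance, so its $m-1$ bags can be assigned with makespan at most $\rho_3$. Keep this assignment, and add the bag $\{1\}$ to machine $1$. The load of this machine is at most
\[
\rho_3\bigl(p(S_1)-\tfrac23p_1\bigr)+p_1\le\rho_3\,p(S_1)\,.
\]
The machines $2,\ldots,m-1$ have their original speeds, and machine $m$ is idle.
\end{proof}

\subsection{Rounded instances}

Call an instance \textit{rounded} if all job sizes lie in $V=\{\eps^3,2\eps^3,\ldots,3\}$ and $P\le2m$. Such an instance satisfies (\ref{eq-tau}) with $k=m$, $h=0$ and $\tau=2$. For this $\tau$ no job is large, so a partition is tame exactly if all its sets have size less than $4/\eps$. Define
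\[
R^\circ(J,m)=\min_{\B\text{ tame}}\ \max_{\cS\text{ tame}}C(\B,\cS)\,,
\]
and let $\rho_\eps$ be the supremum of $R^\circ$ over all rounded instances.

\begin{lemma}
\label{lem-rounded}
We have $\rho_\eps/(1+2\eps)\le\rho^*\le(1+2\eps)(1+9\eps)^2\rho_\eps$.
\end{lemma}
\begin{proof}
For a rounded instance, Lemma~\ref{lem-tame} applied to the best packing gives $R^\circ\le(1+2\eps)R^*$, which proves the first inequality. Applied to the scenarios, the same lemma gives $R^*\le(1+2\eps)R^\circ$. By Lemma~\ref{lem-pebbles}, it remains to find, for each instance $(J,m)$ of $3$-pebbles, a rounded instance $(J',m)$ with $R^*(J,m)\le(1+9\eps)^2R^*(J',m)$.

Scale $J$ so that $P=m$; then all sizes are at most $3$. Round each size that is at least $\eps^2$ up to a multiple of $\eps^3$. Replace the other jobs, of total size $x$, by $\lceil x/\eps^2\rceil$ \textit{grains} of size $\eps^2$. The resulting job set $J'$ has total size between $m$ and $(1+\eps)m+\eps^2\le2m$, so the instance is rounded.

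Let $\B'$ be a most robust packing of $J'$. Undo the rounding, and in each bag replace the grains by the original small jobs, greedily as in the proof of Theorem~\ref{thm-list}. This gives a packing $\B$ of $J$ in which each bag has grown by at most $\eps^2$.

Next, let $\cS$ be a scenario for $J$. Round its jobs, and give at most $\lceil x_i/\eps^2\rceil$ grains to a set whose small jobs have total size $x_i$. All grains can be placed in this way. We obtain a scenario $\cS'$ for $J'$ with sizes $s'_i\le(1+\eps)s_i+\eps^2$.

Lemma~\ref{lem-perturb} with $\tau=1$ applies to both pairs of partitions. Hence
\[
C(\B,\cS)\le C(\B,\B')\,C(\B',\cS')\,C(\cS',\cS)\le(1+9\eps)^2R^*(J',m)\,.\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm-compute}
There is an algorithm that, given a rational $\delta>0$, outputs a number within $\delta$ of $\rho^*$.
\end{theorem}
\begin{proof}
We have $\rho^*\le2$ by~\cite{eberle}, so Lemma~\ref{lem-rounded} gives $\rho_\eps\le4$ and $|\rho_\eps-\rho^*|=O(\eps)$ with an explicit constant. By binary search, it suffices to decide whether $\rho_\eps\le\rho$ for given $\eps$ and rational $\rho$. We express this statement in Presburger arithmetic.

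A rounded instance is given by $m$ and the numbers $n_v$ of jobs of each size $v\in V$. A \textit{configuration} $c$ is a multiset of elements of $V$ whose sum $p(c)$ is less than $4/\eps$; let $c_v$ be the multiplicity of $v$ in it. A tame partition is given by the numbers $x_c$ of its sets with each configuration, subject to
\[
\mathrm{Part}(x):\qquad\sum_c x_c=m\,,\qquad\sum_c c_v\,x_c=n_v\quad\text{for all }v\in V\,.
\]

A \textit{load} for $c$ is a multiset $d$ of nonempty configurations of total size at most $\rho\,p(c)$; let $d_{c'}$ be the multiplicity of $c'$ in it. There are finitely many configurations and loads. Let $z_{c,d}$ be the number of machines that have configuration $c$ in the scenario and receive the load $d$. A packing $x$ can be scheduled in a scenario $y$ with makespan at most $\rho$ if and only if some $z$ satisfies
\[
\mathrm{Fit}(x,y,z):\qquad\sum_d z_{c,d}=y_c\,,\qquad\sum_{c,d}d_{c'}\,z_{c,d}=x_{c'}
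\]
for all configurations $c$ and all nonempty configurations $c'$.

Thus $\rho_\eps\le\rho$ if and only if, for all $m$ and $(n_v)_{v\in V}$ with $\sum_v v\,n_v\le2m$,
\[
\exists x\,\Bigl(\mathrm{Part}(x)\wedge\forall y\,\bigl(\mathrm{Part}(y)\Rightarrow\exists z\ \mathrm{Fit}(x,y,z)\bigr)\Bigr)\,.
\]
The finitely many variables range over the non-negative integers. After clearing denominators, all constraints are linear with constant integer coefficients. The sentence is therefore decidable by~\cite{presburger}.
\end{proof}

\section*{Conclusions}

Rocks can be packed in polynomial time with the best possible robustness up to a factor of $1+\eps$, and for $b=m$ the optimal factor is at least $\varphi$. Its exact value remains open. Theorem~\ref{thm-compute} reduces every true bound of the form $\rho^*<c$ to a finite computation, but this computation is far too large to carry out. The exponent in the running time of \textsc{Rocks} is also impractical, and a faster scheme would be of interest.

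We conjecture that $\rho^*=\varphi$. The factor $\varphi$ is attainable at both ends of the range of instances: for at most $4m/3-1$ jobs by Theorem~\ref{thm-few}, and for $0.036$-pebbles by~\cite{minarik}. It is also attainable for bricks~\cite{minarik}. What is missing is the case of unequal jobs with a moderate number of them per machine.

\end{document}
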